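# The Approximability of Contracts: An Exact Threshold and a Risk-Aversion Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Roughgarden and Talgam-Cohen asked how well optimal contracts can be computed when an agent has $n$ actions and there are exponentially many outcomes. We settle the question in their model. For every $n\ge3$, the approximation threshold is exactly $n-2$. We give a polynomial-time $(n-2+\varepsilon)$-approximation, and we show that $n-2-\varepsilon$ is NP-hard for every $n\ge4$.

We then show that risk aversion removes the obstacle to additive approximation. Let $u$ be the agent's concave utility for money. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, an additive approximation scheme for arbitrarily many actions exists if and only if $u(z)/z\to0$. The scheme respects exact incentives and is fully polynomial for the standard risk-averse utilities. It follows from a general reduction of contract design to classification. The same reduction shows that, for such agents, near-optimal contracts can be found in all efficiently samplable environments if and only if infinitely-often one-way functions do not exist.

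## 1. Introduction

### 1.1 Model

An agent privately chooses an action $j\in[n]$ at cost $c_j\ge0$, where $c_1=0$. The action produces an outcome $x\in\Omega=\{0,1\}^m$ with distribution $q_j$, and the principal receives a reward $r(x)\ge0$. A *contract* is a payment rule $p:\Omega\to[0,\infty)$. The utilities of the agent and the principal are
$$U_j(p)=\mathbb E_j[u(p)]-c_j,\qquad \Pi_j(p)=\mathbb E_j[r-p].$$

Let $U(p)=\max_jU_j(p)$, and call the maximizers *best responses*. The *payoff* $\Pi(p)$ is the largest $\Pi_j(p)$ over best responses $j$. Let $\mathrm{OPT}=\sup_p\Pi(p)$, and let $\mathrm{OPT}_B$ be the supremum over contracts $p\le B$.

The function $u$ is fixed, continuous, concave and strictly increasing, with $u(0)=0$. It can be computed to $b$ bits in polynomial time. Scaling $u$ and the costs together changes nothing, so we assume $u(2)-u(1)\ge1$.

The agent is *risk neutral* if $u(z)=z$. Write $R_j=\mathbb E_j[r]$, $W_j=R_j-c_j$ and $W=\max_jW_j$. For a risk-neutral agent,
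$$U_j(p)+\Pi_j(p)=W_j. \tag{1}$$
Since $U(p)\ge0$, this gives $\mathrm{OPT}\le W$. In this case the optimum is attained, by linear programming. A contract $\alpha r$ with $\alpha\in[0,1]$ is *linear*.

In a *product instance*, each $q_j$ is a product distribution given by its rational marginals, and $r$ is additive. The model of [DRT21] consists of the risk-neutral product instances.

### 1.2 Previous results

**Exact incentives.** Linear contracts give an $n$-approximation [DRT19]. By [DRT21], the problem is easy for $n=2$ and NP-hard to solve exactly for $n=3$. For unbounded $n$, it is NP-hard to approximate within any constant. That paper describes a barrier to taking its method beyond constant factors.

**Approximate incentives.** Suppose all $R_j\le1$, and call a pair $(p,i)$ *$\delta$-IC* if $U_i(p)\ge U(p)-\delta$. For constant $n$, [DRT21] finds a $\delta$-IC pair with payoff at least $\mathrm{OPT}$, in time exponential in $n$. For general $n$, it gives an $O(1/\delta)$-approximation and hardness $\Omega(\log(1/\delta)/\log\log(1/\delta))$.

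**Samples.** The authors of [DRT21] call an algorithm that only needs to sample each $q_j$ "perhaps the strongest-imaginable positive result". Their sample bound is polynomial in the inverse of the smallest nonzero outcome probability. Chen, Chen, Deng and Huang [CCDH24] approximate $\mathrm{OPT}_B$ with a number of samples linear in $|\Omega|$. Both bounds are generally exponential in $m$.

We know of no later improvement for this model. See [DFT26] for a recent survey.

### 1.3 New results

**Theorem 1 (exact threshold).** *Consider risk-neutral product instances, and let $\varepsilon\in(0,1)$.*

*(a) For $n\ge3$, a deterministic algorithm finds a contract with payoff at least $\mathrm{OPT}/(n-2+\varepsilon)$, in time polynomial in the input size and $1/\varepsilon$. The contract is a multiple of $r$ plus bonuses on at most two outcomes.*

*(b) For every $n\ge4$, it is NP-hard to distinguish $\mathrm{OPT}=W$ from $\mathrm{OPT}<W/(n-2-\varepsilon)$. The reduction takes time polynomial in $n$ and $\log(1/\varepsilon)$, so $n$ may grow with the input.*

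Thus three actions admit an FPTAS with exact incentives, while with four actions the factor 2 cannot be beaten. As in [DRT21], our NP-hardness results concern the optimal value. They also apply to finding contracts in any format whose payoff can be computed efficiently.

The next theorem makes no structural assumption on the distributions. Let $\bar q=\frac1n\sum_jq_j$. Let $\pi_j(x)=q_j(x)/(n\bar q(x))$ be the posterior probability of action $j$ under a uniform prior. A *classifier with error $\eta$* maps each outcome $x$ to a probability vector $f(x)$ on $[n]$, with
$$\mathbb E_{x\sim\bar q}\|f(x)-\pi(x)\|_1\le\eta .$$

**Theorem 2 (contracts from classifiers).** *Let $r\le1$, let $\varepsilon\in(0,1)$, and let $B\ge2$ be an integer. There is an $\eta=1/\mathrm{poly}(n,B,1/\varepsilon)$ with the following property. Given the costs, samples from each $q_j$, and oracles for $r$ and for a classifier with error $\eta$, a randomized algorithm returns a contract $p\le B$ and a number $v$. With probability at least $0.99$, every best response $j$ to $p$ satisfies*
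$$\Pi_j(p)\ge v\ge\mathrm{OPT}_B-\varepsilon .$$
*If $u(B)/B\le\varepsilon/10$, then $\mathrm{OPT}_B$ can be replaced by $\mathrm{OPT}$. The running time, and the time to evaluate $p(x)$ using the oracles, are polynomial in $n$, $m$, $B$, $1/\varepsilon$ and the bit length of the costs.*

An exact classifier is available whenever the probabilities $q_j(x)$ can be computed. This covers product distributions, fully observed Bayesian networks, hidden Markov models and autoregressive models.

**Theorem 3 (dichotomy).** *Consider product instances with $r\le1$ and arbitrarily many actions.*

*(a) If $u(z)/z\to0$ as $z\to\infty$, then for each fixed $\varepsilon>0$ a randomized polynomial-time algorithm finds a contract with payoff at least $\mathrm{OPT}-\varepsilon$, and estimates $\mathrm{OPT}$ within $\varepsilon$. If $u(z)=O(z^a)$ at infinity for some $a<1$, the time is also polynomial in $1/\varepsilon$. The algorithm needs only samples from the $q_j$.*

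*(b) Otherwise, estimating $\mathrm{OPT}$ within some additive constant is NP-hard.*

The fully polynomial case includes $z^a$, $\ln(1+z)$ and $1-e^{-z}$. For these utilities we obtain the analogue of approximation schemes for auctions that [DRT21] sought, with no relaxation of incentives. We also see that a payment cap independent of the instance loses at most $\varepsilon$. This is false for risk-neutral agents [CCDH24].

A *samplable family* is a polynomial-time algorithm that, on input $1^N$, prints an instance. The instance consists of the costs, a circuit for $r\le1$, and a sampling circuit for each $q_j$. The family is *solvable* if for every $\varepsilon>0$ some randomized polynomial-time algorithm prints a circuit for a contract with payoff at least $\mathrm{OPT}-\varepsilon$. It must succeed with probability at least $2/3$ for all large $N$.

**Theorem 4 (samplable environments).** *Suppose $u(z)/z\to0$. Every samplable family is solvable if and only if infinitely-often one-way functions do not exist.*

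Finally, we close the gap for approximate incentives.

**Theorem 5 (approximate incentives).** *Consider risk-neutral product instances with all $R_j\le1$.*

*(a) A $\delta$-IC pair with a linear contract and payoff at least $W/(1+\ln(1+1/\delta))$ can be found in polynomial time.*

*(b) Fix a sufficiently small $\delta>0$ and let $L=\lceil\ln(1/\delta)\rceil$. It is NP-hard to distinguish $\mathrm{OPT}=W$ from the case that every $\delta$-IC pair has payoff at most $W/(L-2\ln L-4)$.*

## 2. The algorithm for Theorem 1(a)

In Sections 2 and 3 the agent is risk neutral.

The analysis of linear contracts loses one unit in the ratio per action. We show that all actions that we can induce while leaving the agent no more utility than the optimal contract does cost only one unit together. We then find three such actions.

Let $\mathrm{LIN}$ be the best payoff of a linear contract. It is found by checking the breakpoints and endpoints of the upper envelope $\alpha\mapsto U(\alpha r)=\max_k(\alpha R_k-c_k)$. The first lemma refines an argument of [DRT19].

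**Lemma 6.** *For every set $S$ of actions containing action 1,*
$$W\le\max_{k\in S}W_k+(n-|S|)\,\mathrm{LIN}.$$
*In particular, $W\le n\,\mathrm{LIN}$.*

*Proof.* On $[0,1]$ the envelope rises from $0$ to $W$, and its linear pieces belong to distinct actions. On a piece that starts at $\alpha$ and belongs to $k$, it rises by at most $(1-\alpha)R_k\le\mathrm{LIN}$.

At the end of the last piece belonging to $S$, its height is at most $\max_{k\in S}W_k$. If no piece belongs to $S$, the same bound holds at $\alpha=0$. At most $n-|S|$ pieces remain.

For the last claim, take $S=\{1\}$ and note that $W_1\le\Pi(0)\le\mathrm{LIN}$. ∎

The next lemma adapts the bucketing method of [DRT21]. As in the knapsack dynamic program, one quantity is kept exact.

**Lemma 7.** *Fix actions $i,j$ and $\eta\in(0,1)$, and let $L_k=q_k/q_i$ on the support of $q_i$. In time polynomial in the input size and $1/\eta$, one can compute a subset $X$ of this support such that every $x$ in the support has an $x'\in X$ with*
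$$L_j(x')\le L_j(x),\qquad L_1(x')\le(1+\eta)L_1(x).$$

*Proof.* Each $L_k$ is a product of one factor per coordinate, so it is also defined on prefixes of outcomes. Let $b=1+\eta/(2m)$, and start with the empty prefix.

At each coordinate, extend every stored prefix in every way that has positive probability under $q_i$. Group the extensions by $\lfloor\log_bL_1\rfloor$, with a separate group for $L_1=0$. From each group keep one prefix with the smallest $L_j$.

By induction, every prefix of length $t$ has a stored representative whose $L_j$ is no larger and whose $L_1$ is larger by a factor of at most $b^t$. We have $b^m\le1+\eta$. The logarithms of the nonzero values of $L_1$ are polynomially bounded, so there are polynomially many groups. ∎

**Algorithm.** Let $\theta=\varepsilon/(2n)$. The best linear contract is one candidate. For each $j\in[n]$, put $S=\{1,j\}$, allowing $j=1$. For each $i\notin S$, do the following.

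1. Compute $X$ from Lemma 7 with $\eta=\theta^2$.
2. Consider contracts $p=\alpha r+\sum_{x\in X}b_x\mathbf 1_x$ with $\alpha,b_x\ge0$. Minimize $U_i(p)$ subject to $U_i(p)\ge U_k(p)$ for $k\in S$. If this linear program is infeasible, skip the pair. Otherwise let $p$ be a basic optimal solution. It has at most two nonzero variables.
3. Find the least $t\in[0,1]$ at which some action outside $S$ is a best response to $tp$. Add $tp$ to the candidates.

Return the candidate with the highest payoff, and call that payoff $A$. Candidate payoffs can be computed exactly, and all steps take polynomial time.

The value $t$ exists because $t=1$ qualifies. Let $\ell\notin S$ be a best response to $tp$. Some $k\in S$ is also a best response. If $t=0$, take $k=1$; otherwise use continuity and the minimality of $t$. Hence
$$U(tp)=U_k(tp)\le U_k(p)\le U_i(p).$$
By (1),
$$W_\ell\le A+U_i(p). \tag{2}$$

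**Analysis.** Let $p^*$ be an optimal contract, inducing action $i$, and let $\rho=U(p^*)$. Then $\mathrm{OPT}=W_i-\rho$ and $0\le\rho\le W$. Call an action $k$ *covered* if
$$W_k\le A+\rho+\theta W.$$
Action 1 is covered, since $W_1\le\mathrm{LIN}\le A$.

**Claim.** *If all actions of $S=\{1,j\}$ are covered, then either $\mathrm{OPT}\le A+2\theta W$ or some action outside $S$ is covered.*

*Proof.* If $W_i\le W_k+\theta W$ for some $k\in S$, then $\mathrm{OPT}=W_i-\rho\le A+2\theta W$. So assume $W_i>W_k+\theta W$ for all $k\in S$. In particular, $i\notin S$.

Build a contract $p'$ supported on $X$ as follows. For each $x$ in the support of $q_i$, add a bonus of $p^*(x)q_i(x)/q_i(x')$ on its representative $x'$. Then $\mathbb E_k[p']=\sum_xp^*(x)q_i(x)L_k(x')$, so
$$\mathbb E_i[p']=\mathbb E_i[p^*],\qquad \mathbb E_j[p']\le\mathbb E_j[p^*],\qquad \mathbb E_1[p']\le(1+\theta^2)\mathbb E_1[p^*].$$
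Since $c_1=0$, we have $\mathbb E_1[p^*]\le\rho$. Therefore $U_i(p')=\rho$, and $U_k(p')\le\rho+\theta^2W$ for $k\in S$.

Let $p''=(1-\theta)p'+\theta r$. For every action $k$, we have $U_k(p'')=(1-\theta)U_k(p')+\theta W_k$. Thus, for $k\in S$,
$$U_i(p'')-U_k(p'')\ge-\theta^2W+\theta(W_i-W_k)\ge0.$$
So $p''$ is feasible in Step 2, and $U_i(p'')\le\rho+\theta W$. By (2), Step 3 produces a covered action outside $S$. ∎

By Lemma 6, $W\le nA$. So if $\mathrm{OPT}\le A+2\theta W$, then $\mathrm{OPT}\le(1+\varepsilon)A$ and we are done.

Otherwise, apply the claim first to $\{1\}$, and then to action 1 together with the new covered action. This gives three covered actions. Lemma 6 yields
$$\mathrm{OPT}\le W-\rho\le A+\theta W+(n-3)A\le(n-2+\varepsilon)A.$$
This proves Theorem 1(a). ∎

## 3. Matching hardness: Theorem 1(b)

For a distribution $\mu$ over actions, let $q_\mu,R_\mu,c_\mu,W_\mu$ denote the corresponding averages.

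**Lemma 8.** *Suppose $q_\mu\ge\beta q_i$ pointwise, where $0\le\beta<1$. If $U_i(p)\ge U(p)-\delta$, then*
$$\Pi_i(p)\le\frac{W_i-W_\mu+R_\mu-\beta R_i+\delta}{1-\beta}.$$

*Proof.* Let $P=\mathbb E_i[p]$. Averaging the incentive constraints over $\mu$ gives $P-c_i+\delta\ge\beta P-c_\mu$. Substitute the resulting lower bound on $P$ into $\Pi_i(p)=R_i-P$. ∎

We reduce from SUBSET PRODUCT, which is NP-complete [GJ79, problem SP14]. The input consists of positive integers $a_1,\dots,a_d$ and a target $\tau\ge2$. The question is whether some subset of the $a_l$ has product $\tau$. Put $\sigma=1/(4\tau^2+1)$.

**Lemma 9.** *Given such an input and a rational $\zeta\in(0,\sigma/2]$, one can construct in polynomial time product distributions $h,g^+,g^-$ with full support on $\{0,1\}^{d+1}$ such that:*

- *in a YES instance, some $y^*$ satisfies $g^+(y^*),\,g^-(y^*)\le(1-\sigma/2)h(y^*)$;*
- *in a NO instance, $g^++g^-\ge2(1-\zeta)h$ pointwise.*

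*Proof.* Assign each distribution a weight vector $(w_0,\dots,w_d)$:
$$h:\ (1,\dots,1),\qquad g^+:\ \Big(\frac{1-\sigma}{\tau},a_1,\dots,a_d\Big),\qquad g^-:\ \Big((1-\sigma)\tau,\frac1{a_1},\dots,\frac1{a_d}\Big).$$
Let $D=\max(\tau,a_1,\dots,a_d)$ and $\xi=\zeta/(2(d+1)D)$. Coordinate $l$ equals 1 with probability $\xi w_l/(1+\xi w_l)$. The probability of $y$ is then $\xi^{|y|}\prod_lw_l^{y_l}/Z$, where
$$1\le Z=\prod_l(1+\xi w_l)\le e^{\zeta/2}\le1+\zeta.$$

Let $t=\prod_{l\ge1}a_l^{y_l}$. Up to factors in $[1-\zeta,1+\zeta]$, the pair $\big(g^+(y)/h(y),\,g^-(y)/h(y)\big)$ equals
$$(t,\,1/t)\ \text{ if }y_0=0,\qquad (1-\sigma)\,(t/\tau,\,\tau/t)\ \text{ if }y_0=1.$$

In a YES instance, take $y_0=1$ and $t=\tau$, and use $(1-\sigma)(1+\zeta)\le1-\sigma/2$.

In a NO instance, the two entries always sum to at least 2. This is clear when $y_0=0$. When $y_0=1$, the number $t$ is a positive integer other than $\tau$, so
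$$\frac t\tau+\frac\tau t\ge2+\frac1{\tau(\tau+1)}\ge2+\frac1{2\tau^2}=\frac2{1-\sigma}.\qquad∎$$

**The instance.** Let $k=n-2\ge2$, and set
$$\gamma=\min\Big\{\frac\sigma{2k},\frac{\varepsilon}{2k(k+3)}\Big\},\qquad\omega=\gamma^{2k},\qquad\zeta=\gamma\omega.$$
An outcome consists of a success bit and an independent signal $y$. The reward is the success bit. The $n$ actions are as follows.

| Action | Success probability | Cost | Signal |
|---|---|---|---|
| idle | $0$ | $0$ | $h$ |
| level $i$, for $1\le i<k$ | $\gamma^{2(k-i)}$ | $\gamma^{2(k-i)}-i\omega$ | $g^+$ |
| guard | $\gamma$ | $\gamma$ | $g^-$ |
| level $k$ | $1$ | $1-k\omega$ | $h$ |

The levels form an equal-revenue ladder as in [DRT19], and $W=k\omega$. The guard stops the principal from using signals that are unlikely only under $g^+$. All bit lengths are polynomial in the input size, $n$ and $\log(1/\varepsilon)$.

**YES instances.** Pay $(1-k\omega)/h(y^*)$ for success with signal $y^*$, and nothing otherwise. Level $k$ and the idle action both give the agent utility zero.

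Every other action $j$ has $R_j\ge\omega/\gamma^2$. Its expected payment is at most
$$(1-\sigma/2)R_j\le R_j-k\omega\le c_j.$$
So level $k$ is a best response, and $\mathrm{OPT}=k\omega=W$.

**NO instances.** We bound the payoff from inducing each action. By (1), the idle action, the guard and level 1 each yield at most $\omega$.

For level $i$ with $2\le i<k$, apply Lemma 8 with $\delta=0$, $\beta=\gamma^2$, and $\mu$ concentrated on level $i-1$. The payoff is at most $\omega/(1-\gamma^2)$.

For level $k$, let $\mu$ put weight $1/(1+\gamma)$ on level $k-1$ and weight $\gamma/(1+\gamma)$ on the guard. Then $R_\mu=2\gamma^2/(1+\gamma)$, and Lemma 9 gives
$$q_\mu(\text{success},y)=\frac{\gamma^2}{1+\gamma}\big(g^+(y)+g^-(y)\big)\ge(1-\zeta)R_\mu\,h(y).$$
Level $k$ never fails, so Lemma 8 applies with $\beta=(1-\zeta)R_\mu\le2\gamma$. We have $k\omega-W_\mu\le(1+k\gamma)\omega$ and $R_\mu-\beta\le\zeta=\gamma\omega$.

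Combining the cases,
$$\mathrm{OPT}\le\omega\,\frac{1+(k+1)\gamma}{1-2\gamma}\le\frac{\omega}{1-(k+3)\gamma}<\frac W{k-\varepsilon}.$$
This proves Theorem 1(b). ∎

## 4. Contracts from classifiers: Theorem 2

We replace the incentive constraints by a penalty, which turns the problem into a zero-sum game. The principal's best reply in this game can be computed one outcome at a time. It is a form of Holmström's likelihood-ratio rule [Hol79]. (For connections between contracts and hypothesis tests on explicit outcome spaces, see [SET24].) The penalty also limits how large a useful payment can be. A final step restores exact incentives.

Set
$$s=\varepsilon/10,\qquad M=B+u(B)/s,\qquad\eta=s/(2nM).$$
Let $\mathcal Z$ consist of $B$ and the multiples of $s$ in $[0,B]$.

Call $(y^*,i)$ a *benchmark* if $i$ is a best response to the contract $y^*$, $\Pi_i(y^*)\ge0$, and either $y^*\le B$ or $u(B)\le sB$. The zero contract has nonnegative payoff, so it suffices to compete with every benchmark.

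Let $J=\{j:c_j\le u(B)+1\}$. Every best response to a contract bounded by $B$ lies in $J$. So does the action of every benchmark, because Jensen's inequality gives $c_i\le\mathbb E_i[u(y^*)]\le u(1)$.

### Step 1: a game with pointwise best replies

Fix a target $i\in J$. For a contract $y$ and an action $j\in J$, define
$$G(y,j)=\Pi_i(y)+\frac{U_i(y)-U_j(y)}s .$$
For a distribution $\lambda$ on $J$, let $G(y,\lambda)=\sum_j\lambda_jG(y,j)$. For a constant $C$ that does not depend on $y$,
$$G(y,\lambda)=C+n\,\mathbb E_{x\sim\bar q}\,\varphi(\pi(x),y(x)),\qquad \varphi(a,z)=\frac{(a_i-\lambda\cdot a)\,u(z)}s-a_iz. \tag{3}$$
Let $y_\lambda(x)$ be the smallest maximizer of $\varphi(f(x),z)$ over $z\in\mathcal Z$.

**Lemma 10.** *For every $\lambda$:*

*(a) $u(y_\lambda(x))\ge s\,y_\lambda(x)$ for all $x$;*

*(b) $G(y_\lambda,\lambda)\ge\Pi_i(y^*)-2s$ for every benchmark $(y^*,i)$.*

*Proof.* For every probability vector $a$, we have $\varphi(a,0)=0$ and
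$$\varphi(a,z)\le a_i\big(u(z)/s-z\big). \tag{4}$$
If the smallest maximizer is positive, its value is positive. So (4) gives (a).

For (b), we first show that for every $x$ some $z\in\mathcal Z$ satisfies
$$\varphi(\pi(x),z)\ge\varphi(\pi(x),y^*(x))-s\,\pi_i(x).$$

- If $\pi_i(x)\le\lambda\cdot\pi(x)$, take $z=0$.
- If $y^*(x)>B$, then $u(B)\le sB$. Concavity gives $u(y^*(x))\le s\,y^*(x)$. By (4), we can again take $z=0$.
- Otherwise, round $y^*(x)$ up to $\mathcal Z$.

Next, $|\varphi(a,z)-\varphi(a',z)|\le M\|a-a'\|_1$ for $z\in\mathcal Z$. So maximizing with $f(x)$ in place of $\pi(x)$ loses at most $2M\|f(x)-\pi(x)\|_1$. Since $n\,\mathbb E_{\bar q}[\pi_i]=1$, equation (3) gives
$$G(y_\lambda,\lambda)\ge G(y^*,\lambda)-s-2nM\eta=G(y^*,\lambda)-2s.$$
Finally, $G(y^*,\lambda)\ge\Pi_i(y^*)$ because $i$ is a best response to $y^*$. ∎

### Step 2: solving the game

Run the multiplicative-weights algorithm Hedge [FS97] on $J$. In round $t$ it supplies a distribution $\lambda_t$. Put $y_t=y_{\lambda_t}$. For each $j\in J$, give Hedge the loss $\hat G_t(j)$, an empirical estimate of $G(y_t,j)$ from fresh samples.

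The losses lie in $[-3M,3M]$. After $T=O(M^2s^{-2}\log(2n))$ rounds, Hedge's regret bound gives
$$v_i:=\min_{j\in J}\frac1T\sum_t\hat G_t(j)\ \ge\ \frac1T\sum_t\lambda_t\cdot\hat G_t-s.$$

Do this for every target $i\in J$, using $O(M^2s^{-2}\log(2nT))$ samples per action and round. By Hoeffding's inequality and a union bound, with probability at least $0.99$ all estimates are within $s$ of their true values. Assume this from now on.

By Lemma 10(b), every benchmark $(y^*,i)$ satisfies $v_i\ge\Pi_i(y^*)-4s$. Now choose the target $i$ with the largest $v_i$, and keep its contracts $y_1,\dots,y_T$. Let $\bar U_j$ and $\bar\Pi_j$ be the averages of $U_j(y_t)$ and $\Pi_j(y_t)$ over $t$. By the definition of $v_i$,
$$\bar\Pi_i+\frac{\bar U_i-\bar U_j}s\ge v_i-s\qquad\text{for all }j\in J. \tag{5}$$

### Step 3: restoring exact incentives

For a risk-neutral agent, [DRT21] restores exact incentives by giving the agent a small share of the principal's profit. We grant this share in units of utility. Define $p$ by
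$$u(p(x))=\frac1T\sum_t\Big[u(y_t(x))+s\big(r(x)-y_t(x)\big)\Big]. \tag{6}$$

Each bracket is nonnegative by Lemma 10(a). Writing $z=y_t(x)$, we claim that the bracket is at most $u(\min\{z+s,B\})$.

- If $z\ge1$, it is at most $u(z)$, because $r\le1$.
- If $z<1$, then $z+s\le2\le B$. Concavity gives $u(z+s)-u(z)\ge s\,(u(2)-u(1))\ge s$.

So $p$ is well defined and $0\le p\le B$. Jensen's inequality gives $p\le s+\frac1T\sum_ty_t$. Consequently, for every action $j$,
$$U_j(p)=\bar U_j+s\bar\Pi_j,\qquad\Pi_j(p)\ge\bar\Pi_j-s. \tag{7}$$

Let $j\in J$ satisfy $U_j(p)\ge U_i(p)-s^2$. Every best response does. By (7) and (5),
$$\bar\Pi_j\ge\bar\Pi_i+\frac{\bar U_i-\bar U_j}s-s\ge v_i-2s.$$
Hence $\Pi_j(p)\ge v:=v_i-3s$. This number is at least the payoff of every benchmark minus $7s$.

The contract is described by $i$ and $\lambda_1,\dots,\lambda_T$. Since $u(B)\le Bu(1)$, all running times are polynomial as claimed.

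**Precision.** Exact values of $u$ are not needed. Let $\xi=s^2/(4n)$. On $\mathcal Z$, use rational lower approximations to $u$ with error at most $\xi$, exact at 0. Solve (6) from below by bisection, to error $\xi$ in utility.

Lemma 10(a) then holds for the approximations, and Lemma 10(b) loses at most $2n\xi/s\le s$ more. The upper bounds on $p$ remain valid. The utilities in (7) fall by at most $2\xi\le s^2$, which the argument above already allows. The total loss is below $10s=\varepsilon$. This proves Theorem 2. ∎

## 5. The dichotomy: Theorem 3

**Part (a).** Choose an integer $B\ge2$ with $u(B)/B\le\varepsilon/10$. It depends only on $u$ and $\varepsilon$. If $u(z)=O(z^a)$, we can take $B=O(\varepsilon^{-1/(1-a)})$. By Theorem 2, it remains to learn a classifier from samples.

Estimate every marginal within $\eta/(4m)$, which takes polynomially many samples. The resulting product distributions satisfy $\|\hat q_j-q_j\|_1\le\eta/2$. Let $\hat q$ be their average and let $f$ be their posterior, defined arbitrarily where $\hat q=0$. Since $\hat qf_j=\hat q_j/n$,
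$$\mathbb E_{\bar q}\|f-\pi\|_1=\sum_{x,j}\Big|\bar q(x)f_j(x)-\frac{q_j(x)}n\Big|\le\|\bar q-\hat q\|_1+\frac1n\sum_j\|\hat q_j-q_j\|_1\le\eta .$$

**Part (b).** We use the following fact from [DRT21].

**Fact 11.** *Fix $\zeta>0$. Given product distributions $g_1,\dots,g_K$ on $\{0,1\}^d$, it is NP-hard to distinguish these cases:*

- *YES: some $y^*$ has $g_l(y^*)=0$ for all $l$.*
- *NO: $\frac1K\sum_lg_l(y)\ge(1-\zeta)2^{-d}$ for all $y$.*

This is Håstad's hardness theorem for MAX-3SAT [Hås01], with $g_l$ uniform on the assignments that falsify clause $l$.

The ratio $u(z)/z$ is nonincreasing. If it does not tend to zero, there is a rational $\kappa>0$ with $u(z)\ge\kappa z$ for all $z$. Fix a rational $\Delta\in(0,1/2)$ with $u(\Delta)\le\kappa/4$, and apply Fact 11 with $\zeta=\Delta$.

As before, an outcome is a success bit, which is the reward, and an independent signal. There are $K$ *shirking* actions. The $l$-th costs zero, succeeds with probability $1-\Delta$, and has signal distribution $g_l$. The action *work* costs $\kappa\Delta/2$, always succeeds, and has a uniform signal.

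In the YES case, pay $2^d\Delta/2$ on signal $y^*$. Work gives the agent nonnegative utility, and shirking gives zero. So $\mathrm{OPT}\ge1-\Delta/2$.

In the NO case, suppose $p$ induces work, and let $V=\mathbb E_{\rm work}[u(p)]$. Averaging the incentive constraints gives
$$V-\kappa\Delta/2\ge(1-\Delta)^2V\ge(1-2\Delta)V.$$
So $V\ge\kappa/4\ge u(\Delta)$, and Jensen's inequality gives $\mathbb E_{\rm work}[p]\ge\Delta$. Inducing a shirking action also yields at most $1-\Delta$. Hence $\mathrm{OPT}\le1-\Delta$. ∎

## 6. Samplable environments: Theorem 4

A polynomial-time function is *infinitely-often one-way* if no randomized polynomial-time algorithm inverts it with inverse-polynomial probability at all large input lengths. We use two classical results in their infinitely-often forms.

- [IL89] Suppose no such function exists. Then for every polynomial-time samplable pair $(Y_N,X_N)$ and every polynomial $t$, there is a randomized polynomial-time algorithm $I$ such that $(I(1^N,X_N),X_N)$ is within total variation distance $1/t(N)$ of $(Y_N,X_N)$ for all large $N$.
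- [HILL99] Suppose such a function exists. Then there is a polynomial-time map $\Gamma:\{0,1\}^N\to\{0,1\}^{2N}$ whose output on a uniform seed cannot be distinguished from uniform, in randomized polynomial time, with constant advantage for all large $N$.

**No one-way functions.** Let $Y_N$ be a uniformly random action and let $X_N$ be its outcome. Draw $K$ independent coin strings for $I$ and fix them. Let $f(x)$ be the empirical distribution of the $K$ outputs of $I$ on $x$.

The expected error of this classifier is at most $2/t(N)+\sqrt{n/K}$. For sufficiently large polynomials $t$ and $K$, Markov's inequality gives error at most $\eta$ with probability at least $0.9$. Now apply Theorem 2 with $u(B)/B\le\varepsilon/10$.

**One-way functions exist.** Let $a=u(0.1)$, and fix a rational $c\in[a/4,a/3]$. An outcome is again a success bit and an independent signal. There are two actions. *Shirk* costs zero, succeeds with probability $0.9$, and has a uniform $2N$-bit signal. *Work* costs $c$, always succeeds, and its signal is the output of $\Gamma$ on a uniform seed.

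Consider paying $0.05$ whenever the signal is in the range of $\Gamma$. Work gives the agent at least $a/2-c\ge a/6$, and shirking gives at most $2^{-N}a$. So $\mathrm{OPT}\ge0.95$ for large $N$.

Suppose this family is solvable, and take $\varepsilon=0.04$. A successful output $p$ induces work and has $\mathbb E_{\rm work}[p]\le0.1$. Let $V$ and $V'$ be the expectations of $u(p(\text{success},y))$ for pseudorandom and uniform $y$, respectively. Jensen's inequality gives $V\le a$. The incentive constraint gives $V-c\ge0.9V'$. Together they imply $V-V'\ge a/6$.

Capping payments at $B$ lowers $V$ by at most $0.1\,u(B)/B$ and does not raise $V'$. For a large constant $B$, the difference therefore remains at least $a/12$. So the test that accepts $y$ with probability
$$u\big(\min\{p(\text{success},y),B\}\big)\big/u(B)$$
has constant advantage. Run the design algorithm $N$ times, estimate the advantage of each resulting test by sampling, and use the best one. This distinguishes the output of $\Gamma$ from uniform for all large $N$, a contradiction. ∎

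## 7. Approximate incentives: Theorem 5

**Part (a).** The argument is related to the mixed additive and multiplicative guarantee for linear contracts in [CMG21].

Let $i$ be the action on the last piece of the envelope in Lemma 6. Then $W_i=W$, and every slope of the envelope is at most $R_i$. We may assume $W>0$. For $\alpha=1/(1+\delta)$,
$$U(\alpha r)-U_i(\alpha r)\le W-(\alpha R_i-c_i)=(1-\alpha)R_i\le\delta .$$
So $(\alpha r,i)$ is $\delta$-IC, and we can achieve the payoff $A=\max\{\mathrm{LIN},\,\delta R_i/(1+\delta)\}\le R_i$.

The slope of the envelope at $t$ is at most $\mathrm{LIN}/(1-t)$. Therefore
$$W\le\int_0^1\min\Big\{R_i,\frac A{1-t}\Big\}\,dt=A\Big(1+\ln\frac{R_i}A\Big)\le A\big(1+\ln(1+1/\delta)\big).$$

**Part (b).** We use the reduction of [DRT21] with a finer ladder. Let $\theta=1-1/L$, and let $k$ be the largest integer with $\omega:=\theta^{k-1}/L\ge L\delta$. Then $\theta^k<L^2\delta$. Since $\ln(1/\theta)\le1/(L-1)$,
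$$k\ge(L-1)(L-1-2\ln L).$$

Apply Fact 11 with $\zeta=\delta$. Besides an idle action, there are $k$ levels of actions. An action at level $i$ succeeds with probability $\theta^{k-i}$ and costs $\theta^{k-i}-i\omega$. These costs are nonnegative, because the success probability starts at $L\omega$ and grows by at least $\omega$ per level.

Each level $i<k$ has $K$ actions, with signal distributions $g_1,\dots,g_K$. Level $k$ has one action, with a uniform signal. Thus $W=k\omega$.

In the YES case, paying $2^d(1-k\omega)$ for success with signal $y^*$ gives payoff $W$.

In the NO case, consider a $\delta$-IC pair.

- If its action is idle or at level 1, its payoff is at most $\omega+\delta$ by (1).
- If its action is at level $1<i<k$, apply Lemma 8 with $\beta=\theta$ and the action at level $i-1$ that has the same signal distribution. The payoff is at most $L(\omega+\delta)$.
- If its action is at level $k$, apply Lemma 8 with $\mu$ uniform on level $k-1$ and $\beta=\theta(1-\delta)$. The payoff is at most $L(\omega+2\delta)$.

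In every case the payoff is at most $(L+2)\omega=(L+2)W/k$. Finally, $k/(L+2)\ge L-2\ln L-4$. ∎

## References

[CCDH24] Y. Chen, Z. Chen, X. Deng, Z. Huang. Are bounded contracts learnable and approximately optimal? arXiv:2402.14486, 2024.

[CMG21] M. Castiglioni, A. Marchesi, N. Gatti. Bayesian agency: Linear versus tractable contracts. arXiv:2106.00319, 2021.

[DFT26] P. Dütting, M. Feldman, I. Talgam-Cohen. An introduction to contract theory for computer scientists. arXiv:2610.17336, 2026.

[DRT19] P. Dütting, T. Roughgarden, I. Talgam-Cohen. Simple versus optimal contracts. *EC*, 2019.

[DRT21] P. Dütting, T. Roughgarden, I. Talgam-Cohen. The complexity of contracts. *SIAM J. Comput.* 50(1):211–254, 2021. Definitions follow arXiv:2002.12034.

[FS97] Y. Freund, R. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. *J. Comput. Syst. Sci.* 55(1), 1997.

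[GJ79] M. Garey, D. Johnson. *Computers and Intractability*. Freeman, 1979.

[Hås01] J. Håstad. Some optimal inapproximability results. *J. ACM* 48(4), 2001.

[HILL99] J. Håstad, R. Impagliazzo, L. Levin, M. Luby. A pseudorandom generator from any one-way function. *SIAM J. Comput.* 28(4), 1999.

[Hol79] B. Holmström. Moral hazard and observability. *Bell J. Econ.* 10(1), 1979.

[IL89] R. Impagliazzo, M. Luby. One-way functions are essential for complexity based cryptography. *FOCS*, 1989.

[SET24] E. Saig, O. Einav, I. Talgam-Cohen. Incentivizing quality text generation via statistical contracts. *NeurIPS*, 2024. arXiv:2406.11118.
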